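\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oN}{\overline{N}}
\newcommand{\HFr}{HF_{\mathrm{red}}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}

\title[Chirally cosmetic surgeries of opposite signs]{Chirally cosmetic surgeries of opposite signs have opposite slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57K10, 57K18, 57K31; Secondary~11F20}

\begin{abstract}
We prove that if a positive and a negative Dehn surgery on a non-trivial knot in $S^3$ are orientation-reversingly homeomorphic, then the two slopes sum to zero. This was conjectured by Ichihara, Ito and Saito. Consequently, the $(2,n)$-torus knots are the only non-trivial special alternating knots, and the only alternating knots of non-zero signature, that have chirally cosmetic surgeries.
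\end{abstract}

\maketitle

\section{Introduction}

Let $S^3_K(\alpha)$ be the $\alpha$-surgery on a non-trivial knot $K\subset S^3$. Surgeries along distinct slopes $\alpha,\beta$ are \emph{chirally cosmetic} if $S^3_K(\alpha)\cong -S^3_K(\beta)$ as oriented manifolds. There are two classical sources of examples: the slopes $\pm\alpha$ on an amphicheiral knot, and infinitely many pairs of slopes of the same sign on each $(2,n)$-torus knot (see \cite[Appendix]{iis1}). Ichihara, Ito and Saito proposed that there are no others, and split the problem into three parts.

\begin{conjecture}[{\cite[Conjecture 2]{iis2}}]
\label{conjecture:main}
Suppose that the $\alpha$- and $\beta$-surgeries on a non-trivial knot $K$ are chirally cosmetic.
\begin{itemize}
\item[(i)] If $\beta=-\alpha$, then $K$ is amphicheiral.
\item[(ii)] If $\alpha\beta>0$, then $K$ is a $(2,n)$-torus knot.
\item[(iii)] If $\alpha\beta<0$, then $\beta=-\alpha$.
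\end{itemize}
\end{conjecture}

Ren \cite{re} recently disproved (i). Part (ii) concerns only knots with L-space surgeries, by a theorem of Ozsv\'ath and Szab\'o \cite{os-rat}. Part (iii) was known for L-space knots \cite{va}, and for knots such that the invariant $\nu$ vanishes on the knot and on its mirror image \cite{iis2}.

Ito \cite{it2} showed that a special alternating knot with twist number greater than $63$ has no chirally cosmetic surgeries (the threshold is quoted as $81$ in \cite{it3}). The whole conjecture is also known for alternating knots of genus one \cite{iis1}, alternating odd pretzel knots \cite{va}, positive two-bridge knots \cite{it3} (see also \cite{hltz}), and hyperbolic knots with at most $15$ crossings \cite{fps}.

We prove (iii) for all knots.

\begin{theorem}
\label{theorem:main}
Let $K$ be a non-trivial knot in $S^3$. If $S^3_K(\alpha)\cong -S^3_K(\beta)$ and $\alpha\beta<0$, then $\beta=-\alpha$.
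\end{theorem}

By Ren's examples, the case $\beta=-\alpha$ does occur for chiral knots. Theorem \ref{theorem:main} removes the twist number hypothesis from Ito's theorem and extends it to a much larger class of alternating knots. Let $\sigma$ be the signature and $v_3$ the primitive finite type invariant of degree three.

\begin{corollary}
\label{cor:alternating}
Let $K$ be an alternating knot with $\sigma(K)\neq0$ or $v_3(K)\neq0$; for example, let $K$ be any non-trivial special alternating knot. Then $K$ has chirally cosmetic surgeries if and only if it is a $(2,n)$-torus knot.
\end{corollary}

\begin{corollary}
\label{cor:tau}
Let $K$ be a knot with $\tau(K)\neq0$ that has no non-trivial L-space surgery. Then distinct surgeries on $K$ are never homeomorphic, with either orientation. This applies to every positive knot that is not an L-space knot.
\end{corollary}

The paper is organized as follows. A counterexample to Theorem \ref{theorem:main} gives one manifold that is both the $p/q$-surgery on $K$ and the $p/r$-surgery on its mirror image, with $q>r>0$. We estimate the difference of Dedekind sums $s(q,p)-s(r,p)$ in two incompatible ways.

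Section \ref{section:constraint} gives a positive lower bound. The main point is that the reduced Heegaard Floer homology must lie in even degrees. Playing its Euler characteristic against the Casson--Walker invariant is an idea of Ni and Wu \cite{nw}. Its even and odd parts were counted separately by Gainullin \cite{ga2}, and the comparison of $\dim\widehat{HF}$ is as in \cite{iis2,va}.

In Section \ref{section:tile} we encode the equality of correction terms in a weighted set of lattice points, which we call a tile. (Correction terms of surgeries with different denominators are also compared in \cite{ks}.) Tiles have a duality, and in a certain range they must lie on a line.

In Section \ref{section:dedekind} the duality drives a descent on $p$, in the manner of Vieta jumping. This gives the upper bound when $r\geq8$. Section \ref{section:proof} treats $r\leq 7$, with the help of a finite calculation that can be done by hand, and completes the proof. Section \ref{section:alternating} derives the corollaries and lists what is left open.

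\section{Chirally cosmetic surgery constraint}
\label{section:constraint}

Let $\oK$ be the mirror image of $K$, so that $-S^3_K(-\alpha)=S^3_{\oK}(\alpha)$. If Theorem \ref{theorem:main} fails, then after possibly exchanging $K$ and $\oK$ we have a non-trivial knot $K$ with
\begin{equation}
\label{eqn:cosmetic}
M=S^3_K(p/q)\cong S^3_{\oK}(p/r),\qquad p>0,\quad q>r>0,
\end{equation}
both fractions being reduced. We put $\delta=q-r$ throughout.

\subsection{The Casson--Walker invariant}

For coprime integers $a$ and $n>0$, let $S(a,n)=12s(a,n)$ be the normalized Dedekind sum. It is an odd function of $a \bmod n$, it is unchanged when $a$ is inverted modulo $n$, and
\begin{equation}
\label{eqn:reciprocity}
|S(a,n)|\leq S(1,n)=n-3+\frac2n,\qquad S(a,n)+S(n,a)=\frac{a^2+n^2+1}{an}-3,
\end{equation}
where $a>0$ in the second formula \cite{rg}. Regarding $q$ and $r$ as fixed, we define
\[ F(p)=\frac{p}{24}\bigl(S(q,p)-S(r,p)\bigr). \]
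Note that $F(p)=0$ if $q\equiv r$ or $qr\equiv1\pmod p$.

Let $a_2=a_2(K)=a_2(\oK)$ be the coefficient of $z^2$ in the Conway polynomial. The Casson--Walker invariant of $S^3_K(p/q)$ is $\frac qp a_2-\frac12s(q,p)$ \cite{bl}. Thus \eqref{eqn:cosmetic} implies
\begin{equation}
\label{eqn:CW}
F(p)=\delta a_2.
\end{equation}

\subsection{Heegaard Floer homology}

We use coefficients in $\mathbb F=\Z/2$, and the $\Z/2$-grading in which the towers of $HF^+$ are even. Let $C=CFK^\infty(K)$ and
\[ A_s^+=C\{\max(i,j-s)\geq0\},\qquad A'_s=C\{\min(i,j-s)\geq0\}. \]
Fix a large integer $n$. The groups $\HFr(S^3_K(n))$ and $\HFr(S^3_K(-n))$ are the sums over $s$ of the reduced parts of $H_*(A_s^+)$ and of $H_*(A_s')$, respectively \cite[Section 4]{os-knot}. Put $R(K)=\HFr(S^3_K(n))$. Let $V_0\geq V_1\geq\cdots\geq0$ be the invariants of \cite{nw}. The torsion coefficients of $K$ are $t_s=V_s+\chi(H_*(A^+_s)_{\mathrm{red}})$ for $s\geq0$ (see \cite{ga1}), and $a_2=\sum_{s\in\Z}t_{|s|}$. Hence
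\begin{equation}
\label{eqn:a2}
a_2(K)=\chi(R(K))+\sum_{s\in\Z}V_{|s|}(K).
\end{equation}

\begin{lemma}
\label{lemma:even}
If \eqref{eqn:cosmetic} holds, then $R(K)$ and $R(\oK)$ lie in even degrees.
\end{lemma}
\begin{proof}
Let $o(K)$ be the dimension of the odd part of $R(K)$. In the exact sequence
\[ 0\to A_s^+\to C\{i\geq0\}\oplus C\{j\geq s\}\to A_s'\to0, \]
the homology of the middle term is a sum of two even towers. Its image in $H_*(A_s')$ is $U$-divisible and of finite codimension, so it is the tower. Therefore the even reduced part of $H_*(A'_s)$ is isomorphic to the odd part of $H_*(A_s^+)$. Orientation reversal exchanges the dimensions of the even and odd parts of $\HFr$, and $-S^3_K(-n)=S^3_{\oK}(n)$. Thus $o(\oK)=o(K)$ for every knot.

The rational surgery formula \cite{os-rat} expresses $CF^+(S^3_K(p/q))$ as the cone of a map from $q$ copies of each $A_s^+$ to a sum of copies of $C\{i\geq0\}$. For a positive slope, this map is onto in homology already on the towers \cite[Section 2.2]{nw}. So $HF^+$ is the kernel of the induced map, and its odd part has dimension $q\,o(K)$. Now \eqref{eqn:cosmetic} gives $q\,o(K)=r\,o(K)$, whence $o(K)=0$.
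\end{proof}

Let $N$ and $\oN$ be the numbers of cyclic summands of the $\mathbb F[U]$-modules $R(K)$ and $R(\oK)$.

\begin{proposition}
\label{prop:constraint}
If \eqref{eqn:cosmetic} holds, then $\oN>0$ and $a_2\geq\oN+\sum_sV_{|s|}(\oK)$. Moreover, one of the following holds.
\begin{itemize}
\item[(A)] $\delta\oN=p$.
\item[(B)] $qN=r\oN$, and $\oN-N$ is odd.
\end{itemize}
In particular, $F(p)\geq\min\{p,q\}$ and $r\geq2$.
\end{proposition}
\begin{proof}
The bound on $a_2$ follows from Lemma \ref{lemma:even} and \eqref{eqn:a2} for $\oK$. By \cite[Section 9]{os-rat}, in the form given in \cite{ha} and \cite[Section 2.1]{va}, every non-zero slope $i/j$ satisfies
\begin{equation}
\label{eqn:rank}
\dim\widehat{HF}(S^3_K(i/j))=|i-j\hat\nu|+|j|\hat r.
\end{equation}
Here $\hat r$ depends only on $K$, and $\hat\nu=2\tau(K)-\epsilon(K)$ is zero or odd. The slopes $\pm n$ give $2N=\hat r-\hat\nu$ and $2\oN=\hat r+\hat\nu$. Hence \eqref{eqn:cosmetic} implies
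\[ \max\{p+2qN,\ 2q\oN-p\}=\max\{p+2r\oN,\ 2rN-p\}. \]
Since $2rN-p<p+2qN$, both sides equal $p+2r\oN$. Thus $\delta\oN=p$ or $qN=r\oN$.

If $\oN=0$, then $N=0$ and every non-zero slope gives an L-space. This forces $K$ to be trivial, since L-space slopes have absolute value at least $2g(K)-1$ \cite{os-rat}. So $\oN>0$. If $qN=r\oN$, then $\hat\nu=\oN-N$ is positive, hence odd, and $\delta\oN=q\hat\nu\geq q$. In both cases $F(p)\geq\delta\oN\geq\min\{p,q\}$. Finally, $r=1$ would give $F(p)\leq0$ by \eqref{eqn:reciprocity}.
\end{proof}

\section{Tiles from correction terms}
\label{section:tile}

From now on $q>r\geq2$.

\subsection{Admissible pairs}

For $A\in\Z$ we write $[A](t)=(1-t^A)/(1-t)$.

\begin{definition}
\label{definition:admissible}
Let $p\geq1$ and $A^2qr\equiv1\pmod p$. The pair $(p,A)$ is \emph{admissible} if
\begin{equation}
\label{eqn:admissible}
t^j\,[A](t^{Aq})\,\Delta(t^{Aq})\equiv[A](t)\,\Delta'(t)\pmod{t^p-1}
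\end{equation}
for some integer $j$ with $2j\equiv(A-1)(1-Aq)\pmod p$ and some $\Delta,\Delta'\in\Z[t^{\pm1}]$ with the following properties: they are invariant under $t\mapsto t^{-1}$, they take the value $1$ at $t=1$, and their top degrees $g,g'$ satisfy
\[ (2g-1)q<p,\qquad(2g'-1)r<p. \]
\end{definition}

With $\Delta$ and $\Delta'$ fixed, this condition depends only on $\pm A\bmod p$. Indeed, replacing $A$ by $A+p$ adds $[p](t)$ to both sides of \eqref{eqn:admissible}, and for $-A$ we replace $j$ by $j-Aq-A$. So we may always arrange $0\leq A\leq p/2$.

The congruence \eqref{eqn:admissible} has the shape of the relation that Reidemeister torsion imposes on Alexander polynomials. Using correction terms instead provides the degree bounds, whatever the genus of $K$ is.

\begin{proposition}
\label{prop:admissible}
If \eqref{eqn:cosmetic} holds, then some pair $(p,A)$ is admissible, with $2g'-1\leq\sum_sV_{|s|}(\oK)$.
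\end{proposition}
\begin{proof}
The description $M=S^3_K(p/q)$ gives an affine labelling of $\mathrm{Spin}^c(M)$ by $\Z/p$, in which conjugation is $i\mapsto q-1-i$ \cite{os-rat}. By \cite[Proposition 1.6]{nw}, the correction terms of $M$ are $d=d_0-2W$, where $d_0$ is the function for the unknot and
\[ W(i)=\max\{V_{|\lfloor i_1/q\rfloor|}(K)\mid i_1\equiv i \bmod p\}. \]
The recursion of \cite[Proposition 4.8]{os-abs} gives $d_0(i+q)-d_0(i)=(2i+1-p)/p$ for $0\leq i<p$.

Let $\kappa\in H_1(M)$ be the generator that raises labels by one, let $\mu=q\kappa$, and let $\s$ be the $\mathrm{Spin}^c$ structure labelled $q$. For $h\in H_1(M)$ put $\partial_h\phi(\mathfrak t)=\phi(\mathfrak t)-\phi(\mathfrak t-h)$, and let $\mathbf 1_{\mathfrak t}$ be the indicator function of $\mathfrak t$. Then $\partial_\kappa\partial_\mu d_0=2/p-2\cdot\mathbf 1_{\s}$.

The maximum defining $W(i)$ is attained at a representative nearest to $(q-1)/2$. Hence $W(i)-W(i-1)=V_{|\lfloor i/q\rfloor|}-V_{|\lfloor(i-1)/q\rfloor|}$ if $|2i-q|<p$. If $|2i-q|=p$, then $i$ and $i-1$ are conjugate and the difference is zero. It follows that $\partial_\mu\partial_\kappa d=2/p-2\sum_xc_x\mathbf 1_{\s+x\mu}$, where
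\[ \Delta(t)=\sum_xc_xt^x=1+\sum_{|2s-1|q<p}(V_{|s|}-V_{|s-1|})(t^{s-1}-t^s). \]
This polynomial has the properties required in Definition \ref{definition:admissible}. If $g>0$ then $V_{g-1}>0$, so $2g-1\leq\sum_sV_{|s|}$.

Define $\kappa',\mu'=r\kappa',\s',\Delta'$ in the same way from $M=S^3_{\oK}(p/r)$. Write $\kappa'=A\mu$ and $\kappa=A'\mu'$ with $1\leq A,A'\leq p$. The operator $\partial_{\kappa'}$ is a sum of $A$ translates of $\partial_\mu$, and $\partial_\kappa$ is a sum of $A'$ translates of $\partial_{\mu'}$. Computing $\partial_\kappa\partial_{\kappa'}d$ in both ways, we get
\[ \frac{2A}p-2\sum_xb_x\mathbf 1_{\s+x\mu}=\frac{2A'}p-2\sum_yb'_y\mathbf 1_{\s'+y\mu'}, \]
where $b_x$ and $b'_y$ are the coefficients of $[A]\Delta$ and $[A']\Delta'$. Reduction modulo $2\Z$ shows $A=A'$. Thus $\kappa=A^2qr\kappa$ and $\mu=Aq\mu'$. Writing $\s=\s'+j\mu'$, we obtain \eqref{eqn:admissible}. Finally, $\s-\overline{\s}=\mu+\kappa$ and $\s'-\overline{\s'}=\mu'+\kappa'$, so
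\[ 2j\mu'=\mu+\kappa-\mu'-\kappa'=(A-1)(1-Aq)\mu'. \qedhere \]
\end{proof}

\subsection{Tiles and their duality}

Let $p,k,A$ be positive integers with
\begin{equation}
\label{eqn:pk}
pk=A^2qr-1.
\end{equation}
On the plane with coordinates $(x,y)$, consider the lattice
\[ \Lambda=\{(x,y)\in\Z^2\mid y\equiv Aqx \bmod p\}=\{(x,y)\in\Z^2\mid x\equiv Ary\bmod p\}. \]
Define linear functions $n$ and $m$ by the first two of the following equations. The other two then follow.
\begin{equation}
\label{eqn:four}
pn=Aqx-y,\quad pm=Ary-x,\quad kx=Arn+m,\quad ky=Aqm+n.
\end{equation}
Both $(x,n)$ and $(y,m)$ are isomorphisms $\Lambda\to\Z^2$. A coset of $\Lambda$ is divided into $A$ \emph{$x$-classes} by the value of $x$ modulo $A$, or equivalently by that of $m$. It is divided into $A$ \emph{$y$-classes} by the value of $y$, or equivalently of $n$, modulo $A$.

\begin{definition}
A \emph{tile} for $(p,A)$ is a finitely supported even function $G:L\to\Z$, defined on a coset $L=-L$ of $\Lambda$ in $\R^2$, whose sum over every $x$-class and every $y$-class is $1$, and which satisfies
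\begin{equation}
\label{eqn:width}
w(x)<A+\frac pq,\quad w(y)<A+\frac pr,\quad w(m)<A+\frac kq,\quad w(n)<A+\frac kr.
\end{equation}
Here $w(\ell)$ is the maximum of $2|\ell|$ on the support of $G$.
\end{definition}

For a tile, the values of $x,y,m,n$ on $L$ lie in $\frac{A-1}2+\Z$. Otherwise, since $L\subset\frac12\Lambda$, the residue $A/2$ would define a symmetric class that misses the origin, and the sum of $G$ over it would be even.

By \eqref{eqn:four}, the coordinates $(m,-n)$ identify $\Lambda$ with the lattice of the pair $(k,A)$, whose four functions are $m,-n,-x,y$. Thus \emph{a tile for $(p,A)$ is also a tile for $(k,A)$}.

\begin{lemma}
\label{lemma:tile}
\begin{itemize}
\item[(i)] If $(p,A)$ has a tile, then $(p,A)$ and $(k,A)$ are admissible.
\item[(ii)] If $(p,A)$ is admissible and $1\leq A\leq p/2$, then it has a tile with $w(y)\leq A+2g'-1$.
\end{itemize}
\end{lemma}
\begin{proof}
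Put $h=(A-1)/2$. A coset $L\subset(h+\Z)^2$ of $\Lambda$ is given by a congruence $y+h\equiv Aq(x+h)+j \pmod p$. The condition on $j$ in Definition \ref{definition:admissible} says exactly that $L=-L$.

(i) The polynomials $\sum G(x,y)t^{x+h}$ and $\sum G(x,y)t^{y+h}$ are congruent to $[A]$ modulo $t^A-1$. Hence they have the form $[A]\Delta$ and $[A]\Delta'$ with $\Delta(1)=\Delta'(1)=1$, and \eqref{eqn:admissible} holds. The factors $\Delta,\Delta'$ are symmetric because $G$ is even, and \eqref{eqn:width} gives the degree bounds. The statement for $k$ follows by duality.

(ii) Put $e=2g-1$ and $f=2g'-1$. The spans $A+e$ and $A+f$ of $[A]\Delta$ and $[A]\Delta'$ are less than $p$. So \eqref{eqn:admissible} matches their non-zero terms bijectively. When $t^{x+h}$ is matched with $t^{y+h}$, let $G(x,y)$ be their common coefficient, and put $G=0$ elsewhere on $L$. This function is even, has the right sums, and is supported in the box $2|x|\leq A+e$, $2|y|\leq A+f$. Since $qe,rf\leq p-1$, equations \eqref{eqn:pk} and \eqref{eqn:four} show that on this box
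\begin{equation}
\label{eqn:corner}
2|m|\leq A+\frac{k+1}q,\qquad 2|n|\leq A+\frac{k+1}r.
\end{equation}
Equality in either one is possible only if $qe=rf=p-1$, and only at the corners $\pm z$, where $z=\frac12(A+e,-A-f)$.

Suppose that $qe=rf=p-1$ and that $z$ is in the support. Then $(-e,A)\in\Lambda$, so $z'=\frac12(A-e,A-f)$ is a point of $L$ inside the box. The function $\mathbf 1_z+\mathbf 1_{-z}-\mathbf 1_{z'}-\mathbf 1_{-z'}$ sums to zero over every $x$-class and every $y$-class. Subtracting a multiple of it from $G$ removes $\pm z$ from the support.

Thus we may assume that \eqref{eqn:corner} is strict on the support. The numbers $w(m)$ and $w(n)$ are integers, and neither $q$ nor $r$ divides $k$. This gives \eqref{eqn:width}.
\end{proof}

\subsection{Linear tiles}

Let $G$ be a tile for $(p,A)$ with $2\leq A\leq p/2$, and let $P$ be its support.

\begin{definition}
The tile $G$ is \emph{linear} if there is a primitive vector $v\in\Lambda$ such that $x(v)$ and $y(v)$ are coprime to $A$, and $(A-1)|\ell(v)|\leq w(\ell)$ for every linear function $\ell$.
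\end{definition}

This property is unchanged by duality. It holds if $P$ lies on a line, because $P$ meets every class. It also holds whenever $A=2$: for $z\in P$, the vector $2z\in\Lambda$ has odd coordinates, and we take $v$ parallel to it.

We write
\[ X=w(x)=A+e,\qquad Y=w(y)=A+f. \]
Then $e,f\geq-1$ are odd. Since $X,Y<p$, both $x$ and $y$ are injective on $P$. Each of the $A-e-1$ values of $x$ with $2|x|\leq A-e-2$ is the only member of its class in $[-X/2,X/2]$. It is therefore taken at a point of $P$ where $G=1$. These points, if there are any, form the \emph{$x$-core}. The \emph{$y$-core} is defined in the same way.

Let $u$ and $u'$ be residues of $Aq$ and $Ar$ modulo $p$ of least absolute value, so $uu'\equiv1\pmod p$. If $Y+|u|<p$, then consecutive points of the $x$-core differ by exactly $(1,u)$. Together with the same observation for the $y$-core, this gives
\begin{equation}
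\label{eqn:core}
\begin{aligned}
Y+|u|<p\ &\Longrightarrow\ (A-e-2)|u|\leq Y,\\
X+|u'|<p\ &\Longrightarrow\ (A-f-2)|u'|\leq X.
\end{aligned}
\end{equation}

\begin{proposition}
\label{prop:linear}
Assume that $q\geq9$, $(q,r)\neq(11,2)$, $8f<p<Aq$, and $Aq\not\equiv\pm1\pmod p$. Then $G$ is linear.
\end{proposition}
\begin{proof}
Suppose not. Then $A\geq3$ and $P$ does not lie on a line. Put $E=\max\{e,f\}$ and $c=A-e-1$. We have
\[ p>9e,\qquad p>8E,\qquad p>2A,\qquad c\geq0,\qquad |u|,|u'|\geq2. \]

\smallskip
\textbf{Step 1: $A\leq2E+3$.}
Suppose that $A\geq2E+4$. The $p$ points of $L/p\Z^2$ are cyclically ordered by $x\bmod p$, and also by $y\bmod p$. In each order, $G$ equals $1$ on an arc of $A-E-1$ points and $0$ on an arc of $p-A-E-1$ points, and the arcs are separated by $E+1$ points on each side.

We count the points at which translation by $(1,u)$ changes the value of $G$. The first order shows that there are at most $2(E+2)$ of them. The second shows that there are at least $2\min\{A-E-1,\,|u|-E-1\}$. Hence $|u|\leq2E+3$. Since $p-A\geq\max\{2E+5,4E+1\}>3E+3$, we get $Y+|u|<p$. By \eqref{eqn:core},
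\[ |u|\leq\frac{A+E}{A-E-2}<3. \]
In the same way $|u'|<3$. So $uu'=\pm4$ and $p\leq5$, a contradiction. Thus $A\leq2E+3$, and in particular $E\geq1$.

\smallskip
\textbf{Step 2: $2Y<p$.}
If $A$ is odd and $A\geq E+4$, the cores contain $(0,0)$, $(1,u)$ and $(u',1)$. Hence $p-1\leq|uu'|\leq XY/4$. This excludes $(A,E)=(5,1)$, and shows that
\begin{equation}
\label{eqn:73}
(A,E)=(7,3)\ \Longrightarrow\ p\leq26.
\end{equation}
If $(A,E)=(4,1)$, the cores contain points $z=\frac12(1,b)$ and $z'=\frac12(b',1)$. Here $b\equiv4q$ and $b'\equiv4r\pmod p$, so $b,b'\in\{\pm3,\pm5\}$. The vectors $2z$ and $z'-z$ lie in $\Lambda$, so $p$ divides their determinant $(1-bb')/2$. As $p\geq9$ is odd, we get $p=13$ and $b=-b'=\pm5$. Then $e=f=1$, so $q,r<13$, and $(q,r)=(11,2)$. This was excluded.

Therefore $(A,E)=(3,1)$ or $E\geq3$. In both cases $Y\leq A+E\leq4E<p/2$.

\smallskip
\textbf{Step 3: $c\geq1$.}
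Suppose that $e=A-1$. Then $A\geq4$, and $\eta=Aq/p-1$ satisfies $0<\eta<1/(A-1)$. Also $Y\leq2E+1\leq p/3$, so $|y|/p\leq1/6$ on $P$. The function $n-x=\eta x-y/p$ takes integer values on $L$.

Since $P=-P$ meets the $x$-class of $(A-1)/2$, it has a point with $x=x_0\in\{(A\pm1)/2\}$. We have $0<\eta x_0<5/6$, so $n-x=0$ at this point, and hence $\eta x_0\leq1/6$. On all of $P$ we have $|x|\leq A-\frac12\leq\frac73x_0$, and so $|n-x|\leq\frac7{18}+\frac16<1$. Thus $P$ lies on the line $n=x$, a contradiction.

\smallskip
\textbf{Step 4: a closed polygon in $P$.}
Choose one point of $P$ from each $x$-class so that the chosen points are not collinear. This is possible because $A\geq3$: in a collinear choice we can exchange one point for a point off the line. Visit the chosen points cyclically, raising $x \bmod A$ by one at each step.

Since $X\leq2A-2$, each step changes $x$ by $1$ or by $1\pm A$. Since $2Y<p$, this change determines the step. So the steps are vectors
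\[ v_0=(1,u),\qquad v_\pm=(1\pm A,u_\pm), \]
occurring $h_0$ and $h_\pm$ times. The steps sum to zero and are not all parallel, so all three occur. The first coordinates give $h_-=h_++1$. In particular $A=h_0+h_++h_-\geq4$, so $E\geq3$.

If $v_++v_-=2v_0$, then $(A-1)v_0+v_-=0$ and all steps are parallel. Hence $u_++u_--2u$ is a non-zero multiple of $p$. The starting points of the steps have distinct values of $y$, so $|u|\leq Y+1-h_0$ and $|u_\pm|\leq Y+1-h_\pm$. We conclude that
\begin{equation}
\label{eqn:steps}
|u|\leq Y,\qquad p\leq4Y-A+3,\qquad p\leq2Y+2|u|-1.
\end{equation}
The $x$-core lies on a line of direction $(1,u)$. Some point of $P$ is off this line, and its $x$-coordinate is within $e+1$ of that of a core point. With \eqref{eqn:core}, this gives
\begin{equation}
\label{eqn:off}
p\leq Y+(e+1)|u|,\qquad(c-1)|u|\leq Y.
\end{equation}
As $p>2Y$, it follows that $c\leq e+1$.

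From $8f<p\leq3A+4f+3$ we get $f<A$. Hence $p+|u|\leq5Y-A+3<9A\leq Aq$. So $Aq=jp+u$ with $j\geq2$, and $eq<p$ gives
\begin{equation}
\label{eqn:j}
c+e+1=A>e\,(j-|u|/p).
\end{equation}

\smallskip
\textbf{Step 5: $A$ is not even.}
If $A$ is even, then $c$ is even and the core contains $\pm\frac12(1,u)$. So $u$ is odd, and therefore $j$ is odd and $j\geq3$. If $c\geq4$, then $|u|/p<1/6$, and \eqref{eqn:j} gives $2e+2>17e/6$. This contradicts $e\geq c-1\geq3$. If $c=2$, then \eqref{eqn:j} gives $e+3>5e/2$, so $e=1$ and $A=4$. Then $Y\leq7$, and $p\leq3Y\leq21$ by \eqref{eqn:off}. This contradicts $p>8E\geq24$.

\smallskip
\textbf{Step 6: $A$ is not odd.}
If $A$ is odd, then $c$ is odd and $c\leq e$.
If $c=1$, then $e\geq3$ and $|u|\leq Y\leq2E+2<p/3$. Now \eqref{eqn:j} gives $e+2>5e/3$, which is false.
If $c=3$, then \eqref{eqn:steps} and \eqref{eqn:off} give
\[ p+1\leq3Y=12+3e+3f\leq12+\tfrac{17}{24}(p-1). \]
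So $p\leq35$. This forces $e=E=3$ and $A=7$, and then $p>9e=27$ contradicts \eqref{eqn:73}.
If $c\geq5$, we get in the same way
\[ p+1\leq\tfrac52Y\leq\tfrac52(2e+f+1)\leq\tfrac52+\tfrac78(p-1), \]
so $p\leq5$. This contradiction completes the proof.
\end{proof}

\section{Dedekind sum estimate}
\label{section:dedekind}

\begin{definition}
A positive integer $p$ coprime to $qr$ is \emph{tame} if either $F(p)\leq0$, or $p\leq4r$ and $F(p)\leq p/5$.
\end{definition}

A tame $p$ satisfies $F(p)<\min\{p,q\}$, so it cannot occur in \eqref{eqn:cosmetic}.

\subsection{The linear case}

We use the three-term relation of Rademacher and Dieter (see \cite[Section 2]{gi}). Let $q/p$ and $n/l$ be reduced fractions with $p,l>0$, and let $ql-pn=\varepsilon b$ with $b>0$ and $\varepsilon=\pm1$. Choose $i,j$ with $lj-ni=1$ and put $z=qi-pj$. Then
\begin{equation}
\label{eqn:three-term}
S(q,p)=S(n,l)+\varepsilon\Bigl(S(z,b)+\frac{p^2+l^2+b^2}{plb}-3\Bigr).
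\end{equation}
Note that $lz\equiv-p$ and $nz\equiv-q\pmod b$.

\begin{lemma}
\label{lemma:linear}
If $2\leq A\leq p/2$ and $(p,A)$ has a linear tile, then $p$ is tame.
\end{lemma}
\begin{proof}
Up to sign, the vector of the linear tile is $v=(a,\varepsilon b)$ with $0<a,b<p$ and $\varepsilon=\pm1$. In this proof $n$ and $m$ denote the integers $n(v)$ and $\varepsilon m(v)$. Then \eqref{eqn:four} reads
\begin{equation}
\label{eqn:abnm}
pn=Aqa-\varepsilon b,\quad pm=Arb-\varepsilon a,\quad ka=Arn+\varepsilon m,\quad kb=Aqm+\varepsilon n.
\end{equation}
Each of the triples $(A,a,n)$ and $(A,b,m)$ is pairwise coprime, so $n,m\neq0$. As $a,b<p$, we get $n,m>0$. Also
\begin{equation}
\label{eqn:anbm}
A(qa^2-rb^2)=p(an-bm),\qquad\text{so}\qquad an\equiv bm\pmod A.
\end{equation}

Put $\xi=Aan-Aa-An-an$. By \eqref{eqn:abnm}, the inequalities $(A-1)a<A+p/q$ and $(A-1)n<A+k/r$ become $q\xi<-\varepsilon b$ and $r\xi<\varepsilon m$. Hence $\xi<0$, that is, $\frac1A+\frac1a+\frac1n>1$. Therefore $a=1$, or $n=1$, or $\{A,a,n\}=\{2,3,5\}$. Put $\theta=1$ in the last case and $\theta=0$ otherwise. Then
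\begin{equation}
\label{eqn:spherical}
S(n,Aa)-S(An,a)-S(an,A)=\frac{n(A^2-1)(a^2-1)}{Aa}-24\theta.
\end{equation}
Indeed, this is trivial for $a=1$ and follows from \eqref{eqn:reciprocity} for $n=1$. When $\theta=1$, both sides equal $\frac85,-\frac{12}5,-4$ for $n=2,3,5$. The same holds for $(A,b,m)$, and we define $\theta'$ accordingly.

Apply \eqref{eqn:three-term} with $l=Aa$. By \eqref{eqn:abnm}, multiplication by $\varepsilon Amz$ fixes both $a$ and $n$ modulo $b$. Hence $\varepsilon Amz\equiv1\pmod b$, and
\[ S(q,p)=S(n,Aa)+S(Am,b)+\varepsilon\Bigl(\frac{p^2+A^2a^2+b^2}{Aabp}-3\Bigr). \]
Subtract the formula obtained by exchanging $(q,a,n)$ with $(r,b,m)$. Using \eqref{eqn:abnm}, \eqref{eqn:anbm} and \eqref{eqn:spherical}, we find
\begin{align}
24F(p)&=(A^2-1)\bigl(q(a^2-1)-r(b^2-1)\bigr)-24p(\theta-\theta')\label{eqn:F1}\\
&=p\Bigl(\frac{A^2-1}A(an-bm)-24(\theta-\theta')\Bigr)-(A^2-1)\delta.\label{eqn:F2}
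\end{align}

\smallskip
\textbf{Case 1: $\theta=1$.}
Here $an=30/A$. If $\theta'=1$, then $an=bm$. If $\theta'=0$, we use that $\frac{A^2-1}A(an-1)\leq24$ for $A=2,3,5$. Either way $F(p)<0$ by \eqref{eqn:F2}.

\smallskip
\textbf{Case 2: $n=1$ and $a\geq2$.}
We have $k(b-a)=A(qm-r)-\varepsilon(m-1)>0$, so $b>a$. Suppose that $\theta'=1$. Since $a\equiv bm\pmod A$, the quadruple $(A,a,b,m)$ is $(2,3,5,3)$ or $(3,4,5,2)$. Eliminating $k$ from \eqref{eqn:abnm} gives $9q-5r=6\varepsilon$ or $8q-5r=2\varepsilon$, respectively. Both contradict $q>r$. So $\theta'=0$, and $F(p)<0$ by \eqref{eqn:F2}.

\smallskip
\textbf{Case 3: $a=1$.}
If $\theta'=0$, then $F(p)\leq0$ by \eqref{eqn:F1}. If $\theta'=1$, then $pm=30r/m-\varepsilon$. For $m=2,3,5$, formula \eqref{eqn:F1} shows that $F(p)$ is, respectively,
\[ p-8r\leq0,\qquad p-3r=\frac{p-3\varepsilon}{10},\qquad p-r=\frac{p-\varepsilon}6. \]
In the last two cases $p\leq4r$, and $F(p)\leq p/5$ because $p\geq5$.
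\end{proof}

\subsection{Descent}

If \eqref{eqn:pk} holds, then $pk\equiv-1\pmod q$, so $S(p,q)=-S(k,q)$. By reciprocity, $S(q,p)+S(q,k)=(A^2r+q)(\frac1p+\frac1k)-6$. Subtracting the same formula with $q$ and $r$ exchanged, we get
\begin{equation}
\label{eqn:dual}
\frac{F(p)}p+\frac{F(k)}k=-\frac{\delta(A^2-1)}{24}\Bigl(\frac1p+\frac1k\Bigr).
\end{equation}

\begin{theorem}
\label{theorem:tame}
If $q>r\geq8$ and $(p,A)$ is admissible, then $p$ is tame.
\end{theorem}
\begin{proof}
We use induction on $p$, and take $0\leq A\leq p/2$. If $A\leq1$, then $qr\equiv1\pmod p$ and $F(p)=0$. Let $A\geq2$, define $k$ by \eqref{eqn:pk}, and take a tile $G$ by Lemma \ref{lemma:tile}. By \eqref{eqn:dual}, we are done if $F(k)=0$.

\smallskip
\textbf{Case 1: $2A\leq k$.}
Let $p_0=\min\{p,k\}$, so $p_0<Aq$. If $Aq\equiv\pm1\pmod{p_0}$, then $q\equiv r\pmod{p_0}$ and $F(p_0)=0$. Otherwise Proposition \ref{prop:linear} applies to $G$ as a tile for $(p_0,A)$. So $G$ is linear, and $p$ is tame by Lemma \ref{lemma:linear}.

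\smallskip
\textbf{Case 2: $2A>k$.}
Take $A_1\equiv\pm A\pmod k$ with $0\leq A_1\leq k/2$. Then $A>A_1$ and $A+A_1\geq k$. If $A_1\leq1$, then $F(k)=0$. Let $A_1\geq2$ and put $p_1=(A_1^2qr-1)/k<p$. By Lemma \ref{lemma:tile}, the pairs $(k,A)$, $(k,A_1)$ and $(p_1,A_1)$ are admissible in turn. So $p_1$ is tame.

Compare \eqref{eqn:dual} for $(p,k,A)$ and for $(p_1,k,A_1)$. Since $(A^2-1)/(A^2qr-1)$ increases with $A$, we have $(A^2-1)/p\geq(A_1^2-1)/p_1$. Hence
\[ \frac{24F(p)}p\leq\frac{24F(p_1)}{p_1}-\frac{\delta(A^2-A_1^2)}k\leq\frac{24F(p_1)}{p_1}-(A-A_1). \]
If $F(p_1)\leq0$, then $F(p)<0$. Otherwise $p_1\leq4r$, so $k>\frac94A_1^2-1$ and $A-A_1\geq k-2A_1>4$. Thus $A-A_1\geq5>24F(p_1)/p_1$, and again $F(p)<0$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Assume \eqref{eqn:cosmetic}. By Proposition \ref{prop:constraint}, $r\geq2$ and $p$ is not tame. By Proposition \ref{prop:admissible}, there is an admissible pair $(p,A)$ with $0\leq A\leq p/2$. Theorem \ref{theorem:tame} therefore shows that $r\leq7$.

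Since $F(p)\neq0$, we have $A\geq2$ and $Aq\not\equiv\pm1\pmod p$. Take the tile of Lemma \ref{lemma:tile}(ii), with $X,Y,e,f,u'$ as in Section \ref{section:tile}. It is not linear by Lemma \ref{lemma:linear}, so $A\geq3$. By Propositions \ref{prop:constraint} and \ref{prop:admissible},
\begin{equation}
\label{eqn:f}
a_2\geq\oN+\max\{0,f\}.
\end{equation}
Put $T=S(p,r)-S(p,q)$. From \eqref{eqn:reciprocity} and \eqref{eqn:CW} we obtain
\begin{equation}
\label{eqn:T}
\frac T\delta=\frac{24a_2-1}p+\frac{p^2+1}{pqr},\qquad T\leq q+r-6+\frac2q+\frac2r<\delta+9.
\end{equation}
We consider the two cases of Proposition \ref{prop:constraint}.

\smallskip
\textbf{Case (A): $\delta\oN=p$.}
By \eqref{eqn:f} and \eqref{eqn:T}, $T>24-\delta/p\geq23$, so $q\geq22$. They also give $24+\delta(24f-1)/p<\delta+9$, so $24f\leq p$. As the tile is not linear, Proposition \ref{prop:linear} forces $p\geq Aq$. Thus $X<2p/q$ and $Y\leq p/q+p/24$. The support meets every $x$-class, so $A-1\leq w(m)\leq(ArY+X)/p$. Dividing by $A$, we get the contradiction
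\[ \frac23\leq\frac rq+\frac r{24}+\frac2{3q}\leq\frac7{22}+\frac7{24}+\frac1{33}<\frac23. \]

\smallskip
\textbf{Case (B): $qN=r\oN$ and $\oN-N$ is odd.}
Let $\gamma=\gcd(q,r)$. Then $(\oN,N)$ is a positive integer multiple of $(q/\gamma,r/\gamma)$. So $\delta/\gamma$ is odd and $a_2\geq\oN\geq q/\gamma\geq2$. The inequality of arithmetic and geometric means, applied to \eqref{eqn:T}, gives
\begin{equation}
\label{eqn:AMGM}
T>2\delta\sqrt{\frac{24q/\gamma-1}{qr}}\geq\delta\sqrt{\frac{94}{r\gamma}}.
\end{equation}
For $2\leq r\leq7$ and odd $\delta/\gamma$, this is compatible with the upper bound in \eqref{eqn:T} only when $(q,r)$ is one of
\[ (6,5),\ (7,6),\ (8,6),\ (8,7),\ (10,7),\qquad(9,6),\ (12,6),\ (14,7),\ (28,7). \]

Consider the last four pairs. If $p\equiv-1\pmod q$, then also $p\equiv-1\pmod r$, since $p$ is coprime to $r$. In that case $T=S(1,q)-S(1,r)<\delta$. Otherwise $-S(p,q)$ is at most $\frac{16}9,\frac16,\frac{18}7,\frac{81}{14}$ for $q=9,12,14,28$, so $T<q/4+S(1,r)$. Both bounds contradict \eqref{eqn:AMGM}.

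For the first five pairs we need, besides $S(1,n)$, only the values
\[ S(2,5)=S(3,10)=0,\qquad S(2,7)=-S(3,7)=\tfrac67,\qquad S(3,8)=\tfrac34. \]
With $B=qrT/\delta$, the equality in \eqref{eqn:T} reads
\[ p(B-p)=qr(24a_2-1)+1. \]
The following table lists all residues of $p$ allowed by \eqref{eqn:AMGM}, and all $p$ for which this equation gives an integer $a_2\geq q/\gamma$.
\[
\begin{array}{c|l|c|c|c}
(q,r)&\text{residue of }p&B&p&a_2\\\hline
(6,5)&11\bmod30&172&71,\ 101&10\\
(7,6)&13\bmod42&320&139,\ 181&25\\
&19,31\bmod42&176&61,\ 115&7\\
(8,6)&7\bmod24&206&\text{none}&\\
(8,7)&15\bmod56&534&\text{none}&\\
&23,39\bmod56&342&\text{none}&\\
&29\bmod56&282&\text{none}&\\
&31,47\bmod56&246&103,\ 143&11\\
(10,7)&29\bmod70&268&99,\ 169&10
\end{array}
\]
The values $115$ and $169$ are impossible, because $qr$ is not a square modulo $5$ and $13$, respectively. For the others we list all solutions of $A^2qr\equiv1\pmod p$ with $0\leq A\leq p/2$, together with $|u'|$ and the upper bound $X_0=A+\lfloor p/q\rfloor$ for $X$.
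\[
\begin{array}{c|cccccccccc}
p&71&101&139&181&61&103&143&143&99&99\\\hline
A&20&8&42&46&4&47&32&45&16&38\\
|u'|&29&40&26&86&24&20&62&29&13&31\\
X_0&31&24&61&71&12&59&49&62&25&47
\end{array}
\]
In all these cases $\gamma=1$, so $f\leq a_2-q$ by \eqref{eqn:f}. As $f$ is odd, this gives $A-f-2\geq3$ in every column. Every column also has $X_0+|u'|<p$ and $X_0<3|u'|$. This contradicts \eqref{eqn:core}.
\end{proof}

\section{Alternating knots and positive knots}
\label{section:alternating}

\subsection{Proofs of the corollaries}

Both corollaries follow from the next statement.

\begin{proposition}
\label{prop:non-L}
Suppose that $K$ has no non-trivial L-space surgery, and that its $\alpha$- and $\beta$-surgeries are chirally cosmetic. Then $\beta=-\alpha$ and $\tau(K)=v_3(K)=0$.
\end{proposition}
\begin{proof}
Neither slope is $0$, for homological reasons, and neither is $\infty$, by \cite{gl}. Distinct slopes of the same sign can give homeomorphic manifolds only if these are L-spaces \cite[Theorem 9.8]{os-rat}. So $\alpha\beta<0$, and $\beta=-\alpha$ by Theorem \ref{theorem:main}. Now \eqref{eqn:rank} gives $2\tau(K)-\epsilon(K)=0$, hence $\tau(K)=0$. Finally, $S^3_K(\alpha)\cong-S^3_K(-\alpha)$ implies $v_3(K)=0$ by \cite[Corollary 1.3]{it1}.
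\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alternating}]
The only alternating knots with non-trivial L-space surgeries are the $(2,n)$-torus knots \cite[Theorem 1.5]{os-lens}, and $|\sigma|=2|\tau|$ for alternating knots \cite{os-tau}. Proposition \ref{prop:non-L} gives one direction, and the examples in \cite[Appendix]{iis1} give the other. A special alternating knot is positive up to mirror image, and a positive knot has $\tau(K)=g(K)$ \cite{li}. So a non-trivial special alternating knot has $\sigma\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tau}]
Proposition \ref{prop:non-L} excludes orientation-reversing homeomorphisms. An orientation-preserving one would imply $\tau(K)=0$ by \cite[Theorem 1.2]{nw}. The last assertion follows from \cite{li}.
\end{proof}

\subsection{Discussion}

Two questions are not settled here. The first is Conjecture \ref{conjecture:main}(ii) for non-alternating L-space knots. For slopes of the same sign, the Casson--Walker invariant involves the sum of the two Dedekind sums, and we lose the bound on $p$ that \eqref{eqn:T} gives for small denominators. The second is whether a chiral alternating knot with $\sigma=v_3=0$ can satisfy $S^3_K(\alpha)\cong-S^3_K(-\alpha)$. By Proposition \ref{prop:non-L}, this is all that remains of Conjecture \ref{conjecture:main} for alternating knots.

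\end{document}
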